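\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Skew}{Skew}

\begin{document}

\title{Codimension Growth of Graded Lie and Jordan Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

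\begin{abstract}
We prove that the graded PI-exponent exists, and is an algebraic number, for every Lie, Jordan or alternative superalgebra over a field of characteristic zero that is graded by a finite abelian group and whose cocharacter lies in a hook. The algebra need not be finite-dimensional or finitely generated. In particular, the exponent exists for all special Lie algebras, for the Lie superalgebras of skew elements in PI-superalgebras with superinvolution, and for arbitrary representations of finite-dimensional Lie superalgebras. We also show that the exponent is determined by finitely many identities of the algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantitative study of polynomial identities began in 1972, when A.~Regev showed that the codimensions $c_n(A)$ of an associative PI-algebra $A$ are exponentially bounded \cite{Re}. S.~Amitsur conjectured that, in characteristic zero, the \emph{PI-exponent} $\exp A=\lim_{n\to\infty}c_n(A)^{1/n}$ exists and is an integer. This was proved by A.~Giambruno and M.~Zaicev \cite{GZ99} and later extended to graded algebras (see \cite{AG} and the references there). These proofs rest on the theorem of A.~Kemer that allows one to replace $A$ by the Grassmann envelope of a finite-dimensional superalgebra \cite{Ke}.

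For nonassociative algebras, the exponent has been shown to exist mostly under finiteness assumptions: for finite-dimensional Lie algebras \cite{Z02} and their finite-dimensional representations \cite{Go13}, for finite-dimensional Jordan and alternative algebras \cite{GSZ}, and for finite-dimensional simple and graded-simple algebras \cite{GZ12,Go20}. In infinite dimension, it is known to exist for Lie algebras with nilpotent commutator subalgebra \cite{MP} and in a number of examples, some of which have a fractional exponent \cite{ZM,VZM}. On the other hand, the codimensions of a Lie algebra may grow faster than any exponential \cite{Pe}, and for general nonassociative algebras the limit may fail to exist even if the growth is exponentially bounded \cite{Z14}. A natural test case is given by \emph{special} Lie algebras, which are the Lie subalgebras of associative PI-algebras. It was shown in \cite{GZ13} that their upper and lower exponents need not be integers. To our knowledge, it has remained open whether the two always coincide.

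That example comes from a simple Lie superalgebra of series $P$, and graded Lie superalgebras have been the main source of examples in this area. The group gradings on the non-exceptional classical Lie superalgebras other than $A(1,1)$ were classified in \cite{HK} by means of graded associative superalgebras with superinvolution. Graded exponents of simple Lie superalgebras were studied in \cite{RZ15,RZ16,RZ17}. Their existence for finite-dimensional solvable Lie superalgebras is asked in \cite{ZR}.

Our goal is to solve the existence problem for all Lie, Jordan and alternative superalgebras \emph{of associative type}, that is, those whose cocharacter lies in a hook, as it does for associative PI-algebras. We show that, if such a graded superalgebra $A$ is not nilpotent, then there are an algebraic number $\alpha\geq1$ and a constant $C$ such that its graded codimensions satisfy
\[
n^{-C}\alpha^n\leq c_n(A)\leq n^{C}\alpha^n\qquad(n\geq 2)
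\]
(Theorem~\ref{thm:main}). We also show that $A$ lies in a finitely based variety with the same exponent (Theorem~\ref{thm:finite}). The word ``algebraic'' cannot be replaced by ``rational'': the value $3+2\sqrt3$ occurs in \cite{RZ15}.

Our method does not replace $A$ by a finite-dimensional algebra. From associative theory we borrow the Kemer index \cite{Ke,KKR} and the trace operators of Razmyslov and Zubrilin \cite{Ra,Zu}. The new point is that, in our three classes of algebras, the Kemer polynomials form a noetherian module whose associated graded module is finite over a commutative algebra. This follows from a Poincar\'e--Birkhoff--Witt argument for inner derivations, and it does not require the multiplication algebra to be PI. The growth of this module controls the growth of the whole verbal ideal that it generates, which makes an induction on the Kemer index possible. Symmetric functions of inner derivations were used for nilpotent-by-abelian Lie algebras by A.~Krasil'nikov \cite{Kr}, and finitely generated modules were applied to associative cocharacters by A.~Berele \cite{Be}.

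Two questions are left open. We do not treat Lie algebras of exponential growth outside a hook, such as the infinite-dimensional simple Lie algebras of Cartan type. Nor do we prove that varieties of associative type are themselves finitely based, which is known for finite-dimensional Lie algebras \cite{Il}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and contains two auxiliary lemmas. Section~\ref{sec:capelli} treats varieties with Capelli identities, and Section~\ref{sec:hook} reduces varieties of associative type to that case. Section~\ref{sec:appl} applies the results to Lie and Jordan superalgebras and to representations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded identities and codimensions}

Throughout, $\FF$ is a field of characteristic zero and $G$ is a finite abelian group. As in \cite{HK}, we set $G^\#=G\times\ZZ_2$ and regard a $G$-graded superalgebra as a $G^\#$-graded algebra $A=\bigoplus_\sigma A_\sigma$. The word \emph{homogeneous} refers to this grading, and $\pi_\sigma$ is the projection onto $A_\sigma$. Ordinary algebras are the case where $G$ is trivial and the odd part is zero. A grading with finite support by any abelian group has the same components as a grading by a finite abelian group, so such gradings are covered as well.

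We fix one of three classes: Lie, Jordan or alternative superalgebras. A \emph{variety} is a variety of $G$-graded superalgebras in this class. It is determined by its multilinear identities.

It is convenient to let a variable $x$ stand for a family of graded variables $x^\sigma$, $\sigma\in G^\#$. Substituting $a$ for $x$ means substituting $\pi_\sigma a$ for each $x^\sigma$, so polynomials are evaluated on arbitrary elements. For a variety $\V$ and a vector space $V$ of variables, $F(V)$ denotes the free algebra of $\V$ on $V$. It is a polynomial $\GL(V)$-module, graded by the degree in $V$.

Let $P_n(\V)$ be the space of multilinear polynomials in $x_1,\dots,x_n$ modulo the identities of $\V$. Its dimension $c_n(\V)$ is the usual \emph{graded codimension}. The group $S_n$ acts by permuting the variables, without signs, and we write
\[
P_n(\V)\cong\bigoplus_{\lambda\vdash n}m_\lambda S^\lambda,\qquad d_\lambda=\dim S^\lambda .
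\]
By Schur--Weyl duality, $F(V)\cong\bigoplus_\lambda m_\lambda S_\lambda(V)$. For an algebra $A$, the notation $c_n(A)$ refers to the variety generated by $A$. Every monomial of degree $n+1$ contains a product of two variables, so
\begin{equation}\label{eq:step}
c_{n+1}(\V)\leq |G^\#|^2\,n(n+1)\,c_n(\V).
\end{equation}

\begin{defi}
A variety \emph{lies in the hook $h$} if $m_\lambda=0$ whenever $\lambda_{h+1}>h$. It is \emph{of associative type} if it lies in some hook. It \emph{satisfies the Capelli identities of rank $d+1$} if $m_\lambda=0$ whenever $\lambda_{d+1}>0$. Equivalently, every multilinear polynomial that is alternating in $d+1$ of its variables is an identity.
\end{defi}

\begin{defi}
A variety $\V$ has \emph{regular growth} if either it is nilpotent, in which case we put $\exp\V=0$, or there are an algebraic number $\alpha\geq1$ and a constant $C$ such that $n^{-C}\alpha^n\leq c_n(\V)\leq n^C\alpha^n$ for all $n\geq2$. In the latter case we put $\exp\V=\alpha$.
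\end{defi}

\subsection{Inner derivations}

Let $L_a$ and $R_a$ be the multiplication operators. By an \emph{inner derivation} with homogeneous arguments $a,b$ we mean
\[
\ad a,\qquad [L_a,L_b],\qquad [L_a,L_b]+[L_a,R_b]+[R_a,R_b]
\]
in the Lie, Jordan and alternative case, respectively, with the sign rule applied (see \cite{Ja,Sc}). These are superderivations, and the supercommutator of two of them is a sum of inner derivations. The next lemma and this last fact are the only special properties of our three classes that the growth estimates use.

\begin{lemma}\label{lem:push}
Every polynomial that is multilinear in $x_1,\dots,x_m$, $m\geq1$, and whose other variables lie in $V$, is a linear combination of polynomials
\begin{equation}\label{eq:normal}
g(u_1x_1,\dots,u_mx_m;a_1,\dots,a_p),\qquad u_i=D_{i1}\cdots D_{ir_i}\pi_{\sigma_i}.
\end{equation}
Here $g$ is a multilinear nonassociative monomial, $p\leq4m$, the $a_j\in F(V)$ are homogeneous, and the $D_{ij}$ are inner derivations with arguments in $F(V)$.
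\end{lemma}

\begin{proof}
We first show that, on each homogeneous component, a product of multiplications is a linear combination of operators $WD_1\cdots D_j$, where $W$ is a product of at most two multiplications and the $D_i$ are inner derivations. This is clear in the Lie case. In the other two cases we write the identities for algebras, since the sign rule transfers them to superalgebras.

Let $\mathcal U_r$ be the span of the operators $WD_1\cdots D_j$ in which $W$ has at most $r$ factors. Since $[D,L_a]=L_{Da}$ and $[D,R_a]=R_{Da}$, we have $\mathcal U_r\mathcal U_{r'}\subseteq\mathcal U_{r+r'}$. So it suffices to show that a product of three multiplications lies in $\mathcal U_2$.

In a Jordan algebra, $[L_a,L_b]\in\mathcal U_0$ and
\[
L_aL_bL_c+L_cL_bL_a=L_{ab}L_c+L_{bc}L_a+L_{ac}L_b-L_{(ac)b},
\]
whence $2L_aL_bL_c\in\mathcal U_2$. In an alternative algebra,
\[
[L_a,L_b]=L_{[a,b]}-2[L_a,R_b],\qquad [R_a,R_b]=-R_{[a,b]}-2[L_a,R_b].
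\]
Thus the inner derivation equals $L_{[a,b]}-R_{[a,b]}-3[L_a,R_b]$, and all commutators of multiplications lie in $\mathcal U_1$. As $L_aL_b+L_bL_a=L_{ab+ba}$, we get $L_aL_b\in\mathcal U_1$, and similarly $R_aR_b\in\mathcal U_1$. Among three multiplications, two are on the same side, so their product lies in $\mathcal U_2$.

Now view a monomial as a binary tree with leaves $x_1^{\sigma_1},\dots,x_m^{\sigma_m}$. Each of its $2m-1$ edges, including the root edge, carries a product of multiplications by homogeneous elements of $F(V)$. Rewrite the product on the root edge as above, use the Leibniz rule to move the derivations to the two edges below it, and continue down to the leaves. At most two multiplications remain on each edge.
\end{proof}

\subsection{Growth of $\GL(V)$-modules}

Let $\dim V=d<\infty$. For a polynomial $\GL(V)$-module $M\cong\bigoplus m_\lambda(M)S_\lambda(V)$ with finite multiplicities, put
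\[
c_n(M)=\sum_{\lambda\vdash n}m_\lambda(M)\,d_\lambda .
\]
This is additive in exact sequences.

\begin{lemma}\label{lem:growth}
Let $\B$ be a finitely generated commutative algebra with a polynomial action of $\GL(V)$ and $\B_0=\FF$. Let $M$ be a finitely generated equivariant polynomial $\B$-module. Put $\alpha(M)=0$ if $\dim M<\infty$. Otherwise there are an algebraic number $\alpha=\alpha(M)\geq1$ and a constant $C$ such that:
\begin{enumerate}
\item $c_n(M)\geq n^{-C}\alpha^n$ for all $n$ in an infinite arithmetic progression;
\item for each finite-dimensional polynomial module $Q$ there is a constant $C'$ with $c_n(M\otimes Q)\leq n^{C'}\alpha^n$ for all $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\subseteq\GL(V)$ be a maximal unipotent subgroup. By the Had\v ziev--Grosshans theorem \cite[Theorem~9.4]{Gr}, the $N$-invariants of a finitely generated commutative algebra with a rational $\GL(V)$-action form a finitely generated algebra. Applying this to $\B\oplus M$ with $M^2=0$, we see that $M^N$ is a finite module over the finitely generated algebra $\B^N$. Both are graded by weights, so $M^N$ has a finite filtration whose factors are shifts of quotients of $\B^N$ by graded primes. Hence the set of highest weights of $M$ is a finite union of sets $\lambda^0+\Gamma$, where $\Gamma$ is a finitely generated monoid of partitions. The multiplicities are polynomially bounded, because the dimensions of the components of $M$ are.

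Let $H(p)=-\sum p_i\log p_i$. For $\lambda\vdash n$ with at most $d$ rows, the hook formula and Stirling's formula give
\[
\log d_\lambda=nH(\lambda/n)+O(\log n).
\]
The right-hand side changes by $O(\log n)$ when $\lambda$ changes by a bounded vector. For each of the monoids $\Gamma\neq0$, let $\Delta_\Gamma$ be the convex hull of the points $\nu/|\nu|$, $0\neq\nu\in\Gamma$. It is a rational polytope. Let $p\in\Delta_\Gamma$ maximize $H$ over the union of these polytopes, and put $\alpha=e^{H(p)}$.

The highest weights of $M\otimes Q$ differ from those of $M$ by bounded vectors, which gives (2). For (1), write $p=\sum\theta_i\nu_i/\ell$ as a convex combination, where the $\nu_i\in\Gamma$ all have the same size $\ell$. Given $k$, choose integers $k_i\geq0$ with sum $k$ and $|k_i-k\theta_i|\leq1$. Then $\lambda^0+\sum k_i\nu_i$ is a highest weight of $M$ at bounded distance from $k\ell p$.

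It remains to see that $\alpha$ is algebraic. Let $\Phi$ be the face of $\Delta_\Gamma$ that contains $p$ in its relative interior, and discard the coordinates that vanish on $\Phi$. By strict concavity, $p$ is the only point of $\Phi$ with positive coordinates such that $\prod p_i^{v_i}=1$ for all $v$ in a fixed integral basis of the space of vectors parallel to $\Phi$. These conditions are semialgebraic over $\mathbb Q$, so the $p_i$ are algebraic. For a rational point $r\in\Phi$ we have $\sum(p_i-r_i)\log p_i=0$. Therefore $\alpha=\prod p_i^{-r_i}$ is algebraic.
\end{proof}

\section{Varieties with Capelli Identities}\label{sec:capelli}

In this section, $\V$ satisfies the Capelli identities of rank $d+1$. We fix $V$ of dimension $d$ and write $F=F(V)$. Then $c_n(\V)=c_n(F)$, and likewise for all subvarieties of $\V$.

\subsection{The Kemer index}

A polynomial has \emph{type} $(t,s,k)$ if it is multilinear and alternating in each of $k$ sets of $t$ variables (the \emph{small} sets) and in each of $s$ sets of $t+1$ variables (the \emph{big} sets), all these sets being disjoint. It may depend on further variables in any way.

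Suppose that $\V$ is not nilpotent. Let $t$ be the largest integer such that there are non-identities of type $(t,0,k)$ for all $k$. Then $1\leq t\leq d$. Let $s$ be the largest integer such that there are non-identities of type $(t,s,k)$ for all $k$. It is finite by the maximality of $t$. The pair $(t,s)$ is the \emph{index} of $\V$. Indices are ordered lexicographically, and nilpotent varieties are given the index $(0,0)$. Choose $k_0$ such that
\begin{equation}\label{eq:kemer}
\text{every polynomial of type $(t,s+1,k_0)$ is an identity of $\V$.}
\end{equation}

Put $k=k_0+2$ and $m=kt+s(t+1)$. Fix $m$ \emph{designated} variables $x_1,\dots,x_m$ outside $V$, divided into $k$ small sets and $s$ big sets. Let $\K$ be the space of polynomials in $V$ and the designated variables that are multilinear and alternating in each designated set, taken modulo the identities of $\V$. Let $\V'\subseteq\V$ be the subvariety defined by all polynomials of type $(t,s,k)$. Its index is smaller than that of $\V$.

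\subsection{Traces}

Let $U$ be the space of polynomials in $V$ and one more variable that are linear in that variable. We regard its elements as operators. So $U$ is the associative algebra generated by the $\pi_\sigma$ and the multiplications by elements of $F$. It is graded by the degree in $V$, with finite-dimensional components. We write $U_{[1,r]}$ for the sum of the components of degrees $1,\dots,r$.

Let $f$ be multilinear in a set of variables $Y$ disjoint from $V$, and let $C\in U$. Denote by $\delta^Y_{j,C}f$ the coefficient of $z^j$ in the result of substituting $y+zCy$ for every $y\in Y$, and put $\delta^Y_C=\delta^Y_{1,C}$. These operators preserve alternation in $Y$, and the operators attached to disjoint sets commute. The substitutions $y\mapsto Cy$, $y\in Y$, commute with each other. Their elementary symmetric functions are the $\delta^Y_{j,C}$ and their power sums are the $\delta^Y_{C^j}$, so these two families are related by Newton's formulas.

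If $|Y|=t$ and $f$ is also linear in a further variable $w$, put
\[
\chi^{Y,w}_Cf=\sum_{j=0}^t(-1)^j\,\delta^Y_{j,C}\big(f|_{w\mapsto C^{t-j}w}\big).
\]
The following lemma is essentially due to Razmyslov and Zubrilin \cite{Ra,Zu}.

\begin{lemma}\label{lem:RZ}
The following hold modulo the identities of $\V$.
\begin{enumerate}
\item If $f\in\K$ and $Y,Y'$ are two of its small sets, then $\delta^Y_Cf=\delta^{Y'}_Cf$.
\item Let $f$ have type $(t,s+1-q,k_0+q)$ and be linear in further variables $w_1,\dots,w_q$. If $Y_1,\dots,Y_q$ are distinct small sets of $f$, then
\[
\chi^{Y_1,w_1}_{C_1}\cdots\chi^{Y_q,w_q}_{C_q}f=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be alternating in $Y=\{y_1,\dots,y_t\}$ and linear in $w$. Then
\[
\tilde h=h-\sum_i(y_i\,w)h
\]
is alternating in $Y\cup\{w\}$, where $(y_i\,w)$ denotes the transposition.

(1) Write $f=f(Y;Y')$, and let $Y_{i\mapsto a}$ be $Y$ with its $i$-th entry replaced by $a$. Take $h=f(Y;Y'_{j\mapsto Cw})$. Then $\tilde h=0$ by \eqref{eq:kemer}. Setting $w=y'_j$ and summing over $j$, we get
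\[
\delta^{Y'}_Cf=\sum_{i,j}f(Y_{i\mapsto y'_j};Y'_{j\mapsto Cy_i}).
\]
Now take $h=f(Y_{i\mapsto w};Y')$ and form $\tilde h$ with respect to $Y'$. Again $\tilde h=0$. Setting $w=Cy_i$ and summing over $i$ gives the same expression for $\delta^Y_Cf$.

(2) Put $h_j=h|_{w\mapsto C^{t-j}w}$. We claim that, for any $h$ as above,
\begin{equation}\label{eq:CH}
\chi^{Y,w}_Ch=\sum_{j=0}^t(-1)^j\,\delta^Y_{j,C}\,\tilde h_j .
\end{equation}
Let $Q^a_r$ be the coefficient of $z^r$ in
\[
\sum_i h\big((1+zC)y_1,\dots,w,\dots,(1+zC)y_t;\ C^ay_i\big),
\]
where $w$ stands in position $i$. Then $Q^a_{-1}=Q^a_t=0$ and
\[
\delta^Y_{j,C}(h_j-\tilde h_j)=Q^{t-j}_j+Q^{t-j+1}_{j-1}.
\]
The alternating sum of these terms telescopes to zero, which proves \eqref{eq:CH}.

The pairs $(Y_i,w_i)$ are disjoint, so we may apply \eqref{eq:CH} to all of them at once. The left-hand side in (2) becomes a consequence of polynomials that are alternating in each $Y_i\cup\{w_i\}$ and in the remaining sets of $f$. These have type $(t,s+1,k_0)$.
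\end{proof}

By part (1), the operator $\delta^Y_C$ on $\K$ does not depend on the small set $Y$. We denote it by $\tr(C)$. Since there are at least two small sets, $\tr(C)$ commutes with $\delta^Y_{C'}$ for every designated set $Y$. In particular, the traces commute with each other.

Put $N=2^t-1$ and $M=2^N$. The polynomial algebra
\[
\Z=\Sym\big(U_{[1,2tM]}\big)
\]
is finitely generated, and it acts on $\K$ by letting a generator $C$ act as $\tr(C)$. For $C\in U_{[1,2M]}$ and $0\leq j\leq t$, Newton's formulas give an element $e_j(C)\in\Z$ that acts on $\K$ as $\delta^Y_{j,C}$ for any small set $Y$. We have $e_0(C)=1$, and the other $e_j(C)$ lie in the augmentation ideal $\Z_+$.

Consider the $\Z$-algebra $F_\Z=\Z\otimes F$. Let $\n\subseteq F_\Z$ be the $\Z$-span of the elements
\begin{equation}\label{eq:gens}
\sum_{j=0}^t(-1)^je_j(C)\otimes uC^{t-j}a,\qquad u\in U,\quad C\in U_{[1,2M]},\quad a\in F .
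\end{equation}
It is an ideal, and it is stable under the $\pi_\sigma$ and under $\GL(V)$. In particular, it is graded by total degree. Let $E\subseteq E'$ be the finite-dimensional subspaces of $F$ spanned by the monomials of degree less than $M$ and less than $2M$, respectively.

\begin{lemma}\label{lem:finite}
We have $F_\Z=\Z E+\n$ and $\n=U\n_0$, where $\n_0=\n\cap\Z E'$.
\end{lemma}

\begin{proof}
Let $J=\n+\Z_+F_\Z$. By \eqref{eq:gens}, $J$ contains $uC^ta$ for all $u\in U$, $C\in U_{[1,2M]}$ and $a\in F$. A monomial of degree at least $M$ contains a submonomial $b$ with $M\leq\deg b<2M$. As $M=2^N$, we can write $b=W_1\cdots W_Na$, where the $W_i$ are multiplications by monomials.

By the Nagata--Higman theorem (see \cite{KKR}), an associative algebra over $\FF$ that satisfies $x^t=0$ also satisfies $x_1\cdots x_N=0$. Hence $W_1\cdots W_N$ lies in the ideal of $U$ generated by the $t$-th powers of elements without component of degree zero. Since its degree is less than $2M$, it suffices to use elements of $U_{[1,2M]}$. Thus $b\in J$. It follows that $F_\Z=\Z E+\n+\Z_+F_\Z$, and the first assertion follows by induction on the total degree.

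The ideal generated by $\n_0$ is $U\n_0$. Since $EE\subseteq E'\subseteq\Z E+\n_0$, the space $\Z E+U\n_0$ is a subalgebra. It contains the generators, so it equals $F_\Z$. Therefore $\n=U\n_0+(\n\cap\Z E)=U\n_0$.
\end{proof}

We will substitute elements of $F_\Z$ into polynomials, letting the coefficients act on $\K$. There are two ways in which we do this.

First, let $f(w)$ be like an element of $\K$, but linear in one further variable $w$. For $\tau\in\Z$ and $a\in F$, we put $f(\tau\otimes a)=\tau\cdot f(a)\in\K$. Second, for $f\in\K$ we put
\[
f[\tau_1\otimes a_1,\dots,\tau_m\otimes a_m]=(\tau_1\cdots\tau_m\cdot f)(a_1,\dots,a_m)\in F ,
\]
where $a_i$ is substituted for $x_i$. Both definitions are extended by linearity.

\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item For $f(w)$ as above and $c\in\n$, we have $f(c)=0$.
\item For $f\in\K$, we have $f[c_1,\dots,c_m]=0$ if one entry in a small set lies in $\n$, or if two entries in the same big set lie in $\n$.
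\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the elements of $\n$ in question have the form \eqref{eq:gens} and that all other entries lie in $F$, since any further coefficients can be absorbed into $f$.

In (1), realize the $e_j(C)$ on a small set $Y$. Then $f(c)$ is the value at $w=a$ of $\chi^{Y,w}_C\big(f(uw)\big)$. This vanishes by Lemma~\ref{lem:RZ}(2) with $q=1$.

In the first case of (2), replace the variable in question by $uw$. The resulting polynomial has type $(t,s,k_0+1)$, and the same argument applies with $Y$ another small set.

In the second case, replace the two variables by $u_1w_1$ and $u_2w_2$. The resulting polynomial has type $(t,s-1,k_0+2)$. Realize the two families of coefficients on two different small sets, and apply Lemma~\ref{lem:RZ}(2) with $q=2$.
\end{proof}

\subsection{The module of Kemer polynomials}

Call a subspace of $\K$ \emph{stable} if it is invariant under $\GL(V)$ and under all operators $\delta^Y_C$, where $C\in U$ and $Y$ is a designated set.

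\begin{prop}\label{prop:noeth}
The stable subspaces of $\K$ satisfy the ascending chain condition. If $\K'$ is stable, then $\K/\K'$ is isomorphic, as a $\GL(V)$-module, to a finitely generated module over an algebra $\B$ as in Lemma~\ref{lem:growth}.
\end{prop}

\begin{proof}
Let $\Alt$ denote alternation over each designated set. Let $\K_r$ be the $\Z$-span of the polynomials obtained by applying $\Alt$ to those polynomials \eqref{eq:normal} that contain at most $r$ derivations in total. By Lemma~\ref{lem:push}, $\K=\bigcup_r\K_r$.

Let $\mathfrak e\subseteq U$ be the span of the inner derivations with arguments in $E$. It is a finite-dimensional $G^\#$-graded $\GL(V)$-module. By Lemmas~\ref{lem:finite} and~\ref{lem:vanish}(1), we get the same space $\K_r$ if we require that $a_j\in E$ and $D_{ij}\in\mathfrak e$. Interchanging two adjacent derivations changes such a polynomial by the usual sign, modulo $\K_{r-1}$. Hence there is a $\GL(V)$-equivariant surjection
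\[
\mathcal S\otimes Q\longrightarrow\gr\K,\qquad \mathcal S=\Z\otimes\Sym(\mathfrak e_{\bar0})^{\otimes m}.
\]
Here $Q$ is a finite-dimensional module that records the monomial $g$, the degrees $\sigma_i$, the elements $a_j\in E$, and the odd derivations, which contribute $(\bigwedge\mathfrak e_{\bar1})^{\otimes m}$.

For a homogeneous $D\in\mathfrak e_{\bar0}$, let $D^{(i)}\in\mathcal S$ be its copy in the $i$-th factor. Put $q=|G|$. Then $D^q$ has trivial $G^\#$-degree, so it commutes with the $\pi_\sigma$. The operator $\delta^Y_C$ commutes with $\Alt$ and with $\Z$, and it acts on \eqref{eq:normal} by replacing $u_i$ with $u_iC$ and summing over $x_i\in Y$. Consequently, $\delta^Y_{D^{qj}}$ induces on $\gr\K$ the multiplication by
\[
p^Y_j(D)=\sum_{x_i\in Y}\big(D^{(i)}\big)^{qj}.
\]

Let $\B\subseteq\mathcal S$ be the subalgebra generated by $\Z$ and all $p^Y_j(D)$ with $1\leq j\leq t+1$. These elements span a finite-dimensional $\GL(V)$-module, so $\B$ is finitely generated and $\GL(V)$-invariant. By what we have just seen, $\gr\K$ is a quotient of $\mathcal S\otimes Q$ as a $\B$-module. If $x_i\in Y$, then $(D^{(i)})^q$ is a root of $\prod_{x_l\in Y}(T-(D^{(l)})^q)$, whose coefficients lie in $\B$ by Newton's formulas. Thus $\mathcal S$ is finite over $\B$, and so is $\gr\K$.

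If $\K'$ is stable, then $\gr\K'$ is a $\B$-submodule of $\gr\K$. This gives the chain condition. It also gives the second assertion, since $\K/\K'\cong\gr\K/\gr\K'$ as $\GL(V)$-modules by complete reducibility.
\end{proof}

Let $I\subseteq F$ be the kernel of the map onto the free algebra of $\V'$. It is spanned by the values of the polynomials of type $(t,s,k)$, that is, by the elements $f[a_1,\dots,a_m]$ with $f\in\K$ and $a_i\in F$. The $a_i$ may have arbitrarily large degree. The next result removes this difficulty.

\begin{prop}\label{prop:cover}
The map $\K\otimes(E')^{\otimes m}\to I$ given by substitution is surjective.
\end{prop}

\begin{proof}
Consider $f[c_1,\dots,c_m]$, and decompose each entry according to $F_\Z=\Z E+\n$. By Lemma~\ref{lem:vanish}(2), we may assume that all entries in the small sets lie in $\Z E$, and that in each big set all entries but at most one lie in $\Z E$.

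Suppose that the entries in a big set $Y$ are $c,b_1,\dots,b_t$, with $c\in\n$ and $b_i\in\Z E$. By Lemma~\ref{lem:finite}, we may assume that $c=uc_0$ with $u\in U$ and $c_0\in\n_0$. Displaying only the entries in $Y$, we have
\[
f[uc_0,b_1,\dots,b_t]=(\delta^Y_uf)[c_0,b_1,\dots,b_t]-\sum_if[c_0,b_1,\dots,ub_i,\dots,b_t].
\]
In the last sum, $ub_i$ can be replaced by an element of $\Z E$, because a term with two entries from $\n$ in $Y$ vanishes. Now all entries in $Y$ lie in $\Z E'$, and the entries in the other sets have not changed. We treat the big sets in turn and then move the coefficients from $\Z$ onto $f$.
\end{proof}

\begin{thm}\label{thm:capelli}
Let $\V$ be a variety that satisfies Capelli identities.
\begin{enumerate}
\item Every subvariety of $\V$ has regular growth.
\item If $\V\supseteq\W_1\supseteq\W_2\supseteq\cdots$ and $\W_\infty=\bigcap_j\W_j$, then $\exp\W_j=\exp\W_\infty$ for all large $j$.
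\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the index of $\V$. The nilpotent case is trivial.

For $\W\subseteq\V$, let $\K_\W$ be the quotient of $\K$ by the identities of $\W$. The kernel is stable, so the number $\alpha(\K_\W)$ is defined, by Proposition~\ref{prop:noeth} and Lemma~\ref{lem:growth}. By Proposition~\ref{prop:cover},
\[
c_n(\W\cap\V')\leq c_n(\W)\leq c_n(\W\cap\V')+c_n\big(\K_\W\otimes(E')^{\otimes m}\big).
\]
Under Schur--Weyl duality, the component of $\K_\W$ of degree $n$ in $V$ corresponds to an $S_n$-submodule of $P_{n+m}(\W)$. Hence
\[
c_{n+m}(\W)\geq c_n(\K_\W).
\]
By the induction hypothesis, $\W\cap\V'$ has regular growth. The bound in Lemma~\ref{lem:growth}(1) holds only along an arithmetic progression, but \eqref{eq:step} extends the resulting bound on $c_n(\W)$ to all $n$ at the cost of a polynomial factor. It follows that $\W$ has regular growth and that
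\begin{equation}\label{eq:max}
\exp\W=\max\{\alpha(\K_\W),\ \exp(\W\cap\V')\}.
\end{equation}

For (2), the kernels of the maps $\K\to\K_{\W_j}$ form an ascending chain of stable subspaces, so $\K_{\W_j}=\K_{\W_\infty}$ for large $j$. Also, $\exp(\W_j\cap\V')=\exp(\W_\infty\cap\V')$ for large $j$ by induction. Now apply \eqref{eq:max}.
\end{proof}

\section{Varieties of Associative Type}\label{sec:hook}

\subsection{Transfer to Capelli identities}

Let $\Lambda$ be the Grassmann algebra of countable rank. For a $G$-graded superalgebra $A$, give $A\otimes\Lambda$ the product
\[
(a\otimes\xi)(b\otimes\eta)=(-1)^{|\xi||b|}ab\otimes\xi\eta ,
\]
and let $a\otimes\xi$ have degree $(\deg a,|\xi|)$ and parity $|a|+|\xi|$. This is a $(G\times\ZZ_2)$-graded superalgebra in the same class as $A$. For a variety $\V$, let $\widehat\V$ be the variety generated by the algebras $A\otimes\Lambda$ with $A\in\V$.

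We have $P_n(\widehat\V)=\bigoplus_{\epsilon\in\ZZ_2^n}P^\epsilon(\widehat\V)$, where in $P^\epsilon$ the variable $x_i$ is restricted to $\Lambda$-parity $\epsilon_i$. For $f\in P^\epsilon(\widehat\V)$ we have
\[
f(a_1\otimes\xi_1,\dots,a_n\otimes\xi_n)=f^*(a_1,\dots,a_n)\otimes\xi_1\cdots\xi_n ,
\]
where $f^*$ is obtained from $f$ by changing the signs of some monomials. So $f\mapsto f^*$ is a linear isomorphism $P^\epsilon(\widehat\V)\to P_n(\V)$. For $\epsilon=(\bar0^a,\bar1^b)$, it gives an isomorphism of $S_a\times S_b$-modules
\begin{equation}\label{eq:twist}
P^\epsilon(\widehat\V)\cong P_n(\V)\otimes(1\boxtimes\mathrm{sgn}).
\end{equation}
The correspondence $f\mapsto f^*$ also shows that $\V\mapsto\widehat\V$ commutes with intersections.

Let $\V^{[d]}$ be the subvariety of $\widehat\V$ defined by the Capelli identities of rank $d+1$. The first step in the following proof is Kemer's argument for finitely generated PI-algebras (see \cite{KKR}), adapted to nonassociative monomials.

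\begin{prop}\label{prop:transfer}
For each $h$ there are $d$ and $C$ such that, for every variety $\V$ in the hook $h$ and all $n\geq2$,
\[
c_n(\V)\leq c_n(\V^{[d]})\leq n^Cc_n(\V).
\]
\end{prop}

\begin{proof}
Let $B$ be the free algebra of $\widehat\V$ on $h$ variables.

\emph{Step 1: $B$ satisfies Capelli identities.} By \eqref{eq:twist} and the Littlewood--Richardson rule, $\widehat\V$ lies in the hook $2h$. Let $\rho$ be the square partition of side $2h+1$, and put $l=|\rho|$. The central idempotent of $\FF S_l$ attached to $\rho$ kills every multilinear polynomial when it is applied to any $l$ of its variables. Its coefficient at the identity is nonzero, so there are scalars $\beta_\pi$ such that
\begin{equation}\label{eq:sparse}
g(y_1,\dots,y_l,\dots)=\sum_{\pi\neq1}\beta_\pi\,g(y_{\pi(1)},\dots,y_{\pi(l)},\dots)
\end{equation}
holds in $\widehat\V$ for all multilinear $g$.

Call a monomial in the homogeneous generators of $B$ \emph{long} if its degree is at least $2^l$. A long monomial contains, for each $j\leq l$, a submonomial with degree in $[2^{j-1},2^j)$. Let $f$ be multilinear and alternating in its first $d+1$ variables, and substitute monomials $a_1,\dots,a_{d+1}$ for these.

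Suppose that $a_{i_1},\dots,a_{i_l}$ are long, where $i_1<\dots<i_l$. Choose submonomials $b_j$ of $a_{i_j}$ with $\deg b_1<\dots<\deg b_l$, and apply \eqref{eq:sparse} to the $b_j$. This expresses our value of $f$ through values in which the sequence $(\deg a_1,\dots,\deg a_{d+1})$ has the same sum and is lexicographically larger. So we may assume that fewer than $l$ of the $a_i$ are long. If $d$ is at least $l$ plus the number of monomials that are not long, then two of the $a_i$ coincide and the value is zero. Thus $B\in\V^{[d]}$, with $d$ depending only on $h$ and $G$.

\emph{Step 2: the first inequality.} Consider the elements of $P_n(\V)$ that correspond, for every $\epsilon$, to identities of $B$. They form an $S_n$-submodule, and it suffices to show that it is zero. Suppose that it contains $S^\lambda$. Let $\mu$ consist of the first $h$ rows of $\lambda$, and let $\nu$ consist of the remaining rows. The restriction of $S^\lambda$ to $S_{|\mu|}\times S_{|\nu|}$ contains $S^\mu\boxtimes S^\nu$. By \eqref{eq:twist}, some $P^\epsilon(\widehat\V)$ then contains a copy of $S^\mu\boxtimes S^{\nu'}$ that consists of identities of $B$. But $\mu$ and the conjugate partition $\nu'$ have at most $h$ rows, so by Schur--Weyl duality this module does not vanish on the generators of $B$. This is a contradiction.

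\emph{Step 3: the second inequality.} Let $m_\lambda$ be the multiplicities of $\V$, and let $c^\lambda_{\mu\nu}$ be the Littlewood--Richardson coefficients. By \eqref{eq:twist},
\[
c_n(\V^{[d]})\leq\sum_{\lambda\vdash n}m_\lambda\sum_{\mu,\nu}c^\lambda_{\mu\nu}\binom n{|\mu|}d_\mu d_\nu ,
\]
where $\mu$ has at most $d$ rows and $\nu$ has at most $d$ columns. Over such pairs, the sum $\sum_{\kappa\vdash n}\sum_{\mu,\nu}c^\kappa_{\mu\nu}$ is at most $\sum_{\kappa\vdash n}\dim S_\kappa(\FF^{d|d})$, which is polynomially bounded in $n$ \cite{BR}.

Fix a pair with $c^\lambda_{\mu\nu}\neq0$. Every $\kappa$ with $c^\kappa_{\mu\nu}\neq0$, including $\lambda$, contains the diagram $\mu\cup\nu$, which has at least $n-d^2$ boxes. Adding a box multiplies the dimension by a factor between $1$ and $n$, so $d_\kappa\leq n^{d^2}d_\lambda$. Hence $\binom n{|\mu|}d_\mu d_\nu=\sum_\kappa c^\kappa_{\mu\nu}d_\kappa$ is at most a polynomial in $n$ times $d_\lambda$. The inequality follows.
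\end{proof}

\subsection{Existence of the exponent}

Proposition~\ref{prop:transfer} and Theorem~\ref{thm:capelli}(1), applied to the grading group $G\times\ZZ_2$, give our main result.

\begin{thm}\label{thm:main}
Let $A$ be a Lie, Jordan or alternative superalgebra over a field of characteristic zero, graded by a finite abelian group. Suppose that $A$ is of associative type and is not nilpotent. Then there are an algebraic number $\alpha\geq1$ and a constant $C$ such that
\[
n^{-C}\alpha^n\leq c_n(A)\leq n^C\alpha^n\qquad\text{for all }n\geq2 .
\]
In particular, $\exp A=\lim_{n\to\infty}c_n(A)^{1/n}$ exists, and the codimensions of $A$ cannot have intermediate growth. \qed
\end{thm}

\begin{remark}
The theorem fails for general nonassociative algebras, even in the presence of Capelli identities. Here is an example in the spirit of \cite{GMZ,Z14}. Choose positive integers with $n_{i+1}\geq4n_i$. Let $A$ have a basis consisting of $a,b,c$ and elements $z_{i,j}$ with $0\leq j\leq3n_i$. Put $z_{i,j-1}\,\ell=z_{i,j}$ if $\ell$ is the $j$-th letter of the word $a^{n_i}b^{n_i}c^{n_i}$, and let all other products of basis elements be zero. Then $A$ satisfies the Capelli identities of rank $5$.

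For $r=3n_i$ we have $c_{r+1}(A)\geq r!/(n_i!)^3$. For $r=n_{i+1}$, every subword of length $r$ of these words has the form $a^jb^{r-j}$ or $b^jc^{r-j}$, so $c_{r+1}(A)\leq2(r+1)^22^r$. Thus $c_n(A)^{1/n}$ has no limit.
\end{remark}

\subsection{Finitely based varieties}

We now show that the exponent depends on only finitely many identities.

\begin{lemma}\label{lem:hookfb}
The largest variety in the hook $h$ is finitely based.
\end{lemma}

\begin{proof}
Let $m=(h+1)^2$, and let $e\in\FF S_m$ be the central idempotent attached to the square partition of side $h+1$. The variety in question is defined by the identities $ef=0$, where $f$ is multilinear in $Y=\{x_1,\dots,x_m\}$ and may involve any other variables. We may take $f$ of the form \eqref{eq:normal}.

Put $q=2|G|$. Let $J$ be the ideal of identities generated by those $ef$ in which each $u_i$ has fewer than $|G^\#|qm$ derivations. These are substitution instances of finitely many multilinear polynomials. We show that every $ef$ lies in $J$, by induction on the total number $r$ of derivations in $f$.

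Suppose that some $u_i$ has at least $|G^\#|qm$ derivations. Then $qm$ of them have the same $G^\#$-degree. Group these into $m$ products $C_1,\dots,C_m$ of $q$ factors each. Every $C_j$ has trivial $G^\#$-degree. Modulo terms with smaller $r$, the derivations can be reordered up to sign and the $C_j$ commute. So we may assume that $u_i=u'C_1\cdots C_m$. By polarization, we may then assume that $u_i=u'C^m$, where $C$ is a linear combination of the $C_j$.

Let $f_j$ be obtained from $f$ by replacing $u'C^m$ with $u'C^{m-j}$. The $m$ commuting substitutions $x_l\mapsto Cx_l$ are the roots of the polynomial $\sum_j(-1)^j\delta^Y_{j,C}T^{m-j}$. Therefore
\[
f=\sum_{j=1}^m(-1)^{j+1}\delta^Y_{j,C}f_j .
\]
The operators $\delta^Y_{j,C}$ commute with $e$ and preserve $J$, and $ef_j\in J$ by induction. Hence $ef\in J$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $\V_1\supseteq\V_2\supseteq\cdots$ be varieties of associative type. Then $\exp\V_j=\exp\bigcap_i\V_i$ for all large $j$. Every variety of associative type is contained in a finitely based variety of associative type with the same exponent.
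\end{thm}

\begin{proof}
All the $\V_j$ lie in one hook $h$. Take $d$ as in Proposition~\ref{prop:transfer}. The varieties $\V_j^{[d]}$ form a descending chain with intersection $(\bigcap_i\V_i)^{[d]}$, and passing to them does not change the exponents. So the first assertion follows from Theorem~\ref{thm:capelli}(2).

For the second, let $\V$ lie in the hook $h$. Let $\V_j$ be the largest variety in this hook that satisfies the multilinear identities of $\V$ of degree at most $j$. These varieties are finitely based by Lemma~\ref{lem:hookfb}, and their intersection is $\V$.
\end{proof}

\section{Lie and Jordan Superalgebras and Representations}\label{sec:appl}

\subsection{Special superalgebras}

For an associative superalgebra $R$, let $R^{(-)}$ and $R^{(+)}$ be the associated Lie and Jordan superalgebras. If $\varphi$ is a superinvolution on $R$, then its skew elements form a subalgebra $\Skew(R,\varphi)$ of $R^{(-)}$, and its symmetric elements form a subalgebra of $R^{(+)}$.

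\begin{cor}\label{cor:special}
Let $R$ be a $G$-graded associative superalgebra that satisfies an ordinary polynomial identity. Then the graded exponent exists, and is algebraic, for every algebra in the variety generated by $R^{(-)}$ or by $R^{(+)}$. This applies, in particular, to the skew and to the symmetric elements of any degree-preserving superinvolution on $R$. It also applies to every special Lie algebra and to every Jordan algebra with an associative PI envelope.
\end{cor}

\begin{proof}
By the theorem of Amitsur and Regev \cite{AR}, the ordinary cocharacter of $R$ lies in a hook $h$. So its constituents occur in the signed permutation module $(\FF^{h|h})^{\otimes n}$ \cite{BR}. The graded multilinear polynomials of $R$ form a quotient of the tensor product of the ordinary ones with $(\FF G^\#)^{\otimes n}$. Hence their constituents occur in $(\FF^{h|h}\otimes\FF G^\#)^{\otimes n}$, and they lie in the hook $h|G^\#|$. Finally, $P_n(R^{(\pm)})$ is a submodule of $P_n(R)$, so Theorem~\ref{thm:main} applies.
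\end{proof}

\subsection{Extensions and representations}

\begin{cor}\label{cor:ext}
Let $L$ be a $G$-graded Lie superalgebra that has a nilpotent graded ideal of finite codimension. Then the graded exponent exists, and is algebraic, for every algebra in the variety generated by $L$.
\end{cor}

\begin{proof}
Let the ideal have codimension $r$ and nilpotency class $c$. Choose a basis of $L$ that extends a basis of the ideal. Among any $r+c+1$ distinct basis elements, at least $c+1$ lie in the ideal, so every product that involves them all is zero. Thus $L$ satisfies the Capelli identities of rank $r+c+1$.
\end{proof}

The case where the ideal is zero includes the graded part of the question on solvable Lie superalgebras in \cite{ZR}.

Finally, let $\rho$ be a graded representation of a $G$-graded Lie superalgebra $S$ on a space $W$. Let $c_n(\rho)$ be the dimension of the span of the maps
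\[
(x_1,\dots,x_n)\longmapsto\rho(x_{\pi(1)}^{\sigma_1})\cdots\rho(x_{\pi(n)}^{\sigma_n}),\qquad \pi\in S_n,\quad\sigma_i\in G^\# .
\]
For finite-dimensional representations of Lie algebras, the existence of the following limit is a theorem of A.~Gordienko \cite{Go13}.

\begin{cor}\label{cor:rep}
Let $S$ be a finite-dimensional $G$-graded Lie superalgebra, for example a classical one with any of the gradings of \cite{HK}. Then, for every graded representation $\rho$ of $S$, of any dimension, $\lim_{n\to\infty}c_n(\rho)^{1/n}$ exists and is an algebraic number.
\end{cor}

\begin{proof}
We may assume that $\rho$ is faithful. Consider $L=S\ltimes W$ with $[W,W]=0$, graded by $G\times\ZZ_2$ so that the extra factor separates $S$ from $W$. A nonzero multilinear monomial of $L$ has at most one variable in $W$. Hence
\[
c_{n+1}(L)=c_{n+1}(S)+(n+1)c'_n,\qquad\text{where}\quad c_n(\rho)\leq c'_n\leq|G^\#|\,c_n(\rho).
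\]
Since $\rho$ is faithful, $c_{n+1}(S)\leq c_{n+1}(\rho)\leq(n+1)|G^\#|\,c_n(\rho)$. Therefore
\[
c_n(\rho)\leq c_{n+1}(L)\leq2(n+1)|G^\#|\,c_n(\rho),
\]
and Corollary~\ref{cor:ext} applies to $L$.
\end{proof}

\begin{thebibliography}{GMZ}

\bibitem[AG]{AG} E.~Aljadeff and A.~Giambruno, \emph{Multialternating graded polynomials and growth of polynomial identities}, Proc. Amer. Math. Soc. \textbf{141} (2013).

\bibitem[AR]{AR} S.~A.~Amitsur and A.~Regev, \emph{PI-algebras and their cocharacters}, J. Algebra \textbf{78} (1982).

\bibitem[Be]{Be} A.~Berele, \emph{Properties of hook Schur functions with applications to p.i. algebras}, Adv. in Appl. Math. \textbf{41} (2008).

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987).

\bibitem[GMZ]{GMZ} A.~Giambruno, S.~Mishchenko and M.~Zaicev, \emph{Codimensions of algebras and growth functions}, Adv. Math. \textbf{217} (2008).

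\bibitem[GSZ]{GSZ} A.~Giambruno, I.~Shestakov and M.~Zaicev, \emph{Finite-dimensional non-associative algebras and codimension growth}, Adv. in Appl. Math. \textbf{47} (2011).

\bibitem[GZ99]{GZ99} A.~Giambruno and M.~Zaicev, \emph{Exponential codimension growth of PI algebras: an exact estimate}, Adv. Math. \textbf{142} (1999).

\bibitem[GZ12]{GZ12} A.~Giambruno and M.~Zaicev, \emph{On codimension growth of finite-dimensional Lie superalgebras}, J. Lond. Math. Soc. \textbf{85} (2012).

\bibitem[GZ13]{GZ13} A.~Giambruno and M.~Zaicev, \emph{Non-integrality of the PI-exponent of special Lie algebras}, Adv. in Appl. Math. \textbf{51} (2013).

\bibitem[Go1]{Go13} A.~S.~Gordienko, \emph{Codimensions of polynomial identities of representations of Lie algebras}, arXiv:1106.3608.

\bibitem[Go2]{Go20} A.~S.~Gordienko, \emph{On $H$-simple not necessarily associative algebras}, arXiv:1508.03764.

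\bibitem[Gr]{Gr} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[HK]{HK} C.~De~Naday Hornhardt and M.~Kochetov, \emph{Group gradings on classical Lie superalgebras}, arXiv:2506.23037.

\bibitem[Il]{Il} A.~V.~Iltyakov, \emph{On finite basis of identities of Lie algebra representations}, Nova J. Algebra Geom. \textbf{1} (1992).

\bibitem[Ja]{Ja} N.~Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc., 1968.

\bibitem[KKR]{KKR} A.~Kanel-Belov, Y.~Karasik and L.~H.~Rowen, \emph{Computational aspects of polynomial identities, Vol.~I: Kemer's theorems}, 2nd ed., CRC Press, 2016.

\bibitem[Ke]{Ke} A.~R.~Kemer, \emph{Ideals of identities of associative algebras}, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem[Kr]{Kr} A.~N.~Krasil'nikov, \emph{The identities of a group with nilpotent commutator subgroup are finitely based}, Math. USSR-Izv. \textbf{37} (1991).

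\bibitem[MP]{MP} S.~P.~Mishchenko and V.~M.~Petrogradsky, \emph{Exponents of varieties of Lie algebras with a nilpotent commutator subalgebra}, Comm. Algebra \textbf{27} (1999).

\bibitem[Pe]{Pe} V.~M.~Petrogradsky, \emph{Growth of polynilpotent varieties of Lie algebras and rapidly growing entire functions}, Sb. Math. \textbf{188} (1997).

\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem[Re]{Re} A.~Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. \textbf{11} (1972).

\bibitem[RZ1]{RZ15} D.~Repov\v s and M.~Zaicev, \emph{Graded codimensions of Lie superalgebra $b(2)$}, arXiv:1602.05792.

\bibitem[RZ2]{RZ16} D.~Repov\v s and M.~Zaicev, \emph{Graded PI-exponents of simple Lie superalgebras}, arXiv:1603.06192.

\bibitem[RZ3]{RZ17} D.~Repov\v s and M.~Zaicev, \emph{Pauli gradings on Lie superalgebras and graded codimension growth}, arXiv:1701.06844.

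\bibitem[Sc]{Sc} R.~D.~Schafer, \emph{An introduction to nonassociative algebras}, Academic Press, 1966.

\bibitem[VZM]{VZM} A.~B.~Verevkin, M.~V.~Zaicev and S.~P.~Mishchenko, \emph{A sufficient condition for coincidence of lower and upper exponents of the variety of linear algebras}, Moscow Univ. Math. Bull. \textbf{66} (2011).

\bibitem[Z02]{Z02} M.~V.~Zaicev, \emph{Integrality of exponents of growth of identities of finite-dimensional Lie algebras}, Izv. Math. \textbf{66} (2002).

\bibitem[Z14]{Z14} M.~V.~Zaicev, \emph{On existence of PI-exponents of codimension growth}, Electron. Res. Announc. Math. Sci. \textbf{21} (2014).

\bibitem[ZM]{ZM} M.~V.~Zaicev and S.~P.~Mishchenko, \emph{An example of a variety of Lie algebras with a fractional exponent}, J. Math. Sci. \textbf{93} (1999).

\bibitem[ZR]{ZR} M.~V.~Zaicev and D.~Repov\v s, \emph{Codimensions of identities of solvable Lie superalgebras}, arXiv:2407.17122.

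\bibitem[Zu]{Zu} K.~A.~Zubrilin, \emph{Algebras satisfying Capelli identities}, Sb. Math. \textbf{186} (1995).

\end{thebibliography}

\end{document}
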